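# Convergence of wavelet approximations to the intra-chain correlation functions of polymers in dilute solutions

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove convergence rates for wavelet approximations of the intra-chain two-point correlation functions of hard-core bead–spring polymers. The results cover open, ring and star polymers and heteropolymers at any solvent quality, and use no scaling hypothesis. For every $N$, the correlation function has $N$ continuous derivatives outside a finite set of distances which is the same for all polymers, with bounds polynomial in the degree of polymerization. Consequently, $L$ coefficients of a wavelet with $N$ vanishing moments give an error $O(L^{-N})$, and thresholding $n$ sampled distances gives an error $O((\ln n/n)^{N/(2N+1)})$. The cosine expansion cannot converge at any order above $L^{-1/2}$. Truncated cosine and polynomial expansions cannot exceed the order $L^{-5/2}$ even when the hard-core region is removed.

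## I. Introduction

The purpose of this paper is to determine how quickly wavelets approximate the intra-chain two-point correlation function (TPCF) of a polymer, and how quickly they recover it from sampled distances.

Fedorov, Chuev, Kuznetsov and Timoshenko [1] found numerically that a few tens of wavelet coefficients represent the TPCFs of coils and globules better than as many Fourier coefficients. Their evidence comes from particular simulations and includes no error bound. Smooth representations of radial distributions have since been built from spectral expansions [2] and piecewise analytic fits [3]. Force estimators [4,5] are unbiased, but they need more than the distances, require separate treatment of hard cores, and do not compress the function.

General wavelet theory [6,7] gives rates only once the regularity of the function is known, and for hard cores this is the difficulty. Clusters of touching spheres produce singularities at many distances. These have been studied through cluster integrals by Stillinger [8] and through the Ornstein–Zernike equation near jamming [9]. We know of no theorem controlling them to all orders in a dense state or uniformly in the number of particles. Even assuming bounded variation would guarantee only the rates $L^{-1}$ and $n^{-1/3}$, up to logarithms.

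We prove the missing regularity theorem for the model of Ref. [1]. It gives wavelet convergence of arbitrarily high order. We also prove that Fourier and polynomial expansions have no such property.

Several tools are borrowed. Randomly linked clusters go back to Hill [10], and Richthammer [11] moved such clusters rigidly to handle hard cores. The use of resolution of singularities for integrals over level sets follows Atiyah [12] and Jeanquartier [13]. The passage from derivative bounds to wavelet rates follows Refs. [6,7].

## II. Methods

### A. Model

We measure energies in $k_BT$ and lengths in the monomer diameter. There are $K\ge2$ monomers at positions $X_a\in\mathbb R^3$, and $r_{ab}=|X_a-X_b|$. The graph of springs is connected, with at most $f$ springs per monomer. A conformation is *allowed* if all $r_{ab}\ge1$. Its Gibbs weight is

$$
w=e^{-S-U}\,\mathbf 1_{\rm allowed},\qquad S=\tfrac12\sum_{a\sim b}\kappa_{ab}r_{ab}^2,\qquad U=\sum_{a<b}V_{ab}\,(r_{ab}^{-12}-r_{ab}^{-6}),
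$$

where $0<\kappa_-\le\kappa_{ab}\le\kappa_+$ and $|V_{ab}|\le V_*$. The coil and globule of Ref. [1] have $V_{ab}=0$ and $V_{ab}=5$. One monomer is pinned at the origin, and the choice does not affect averages of distances. We write $Z=\int w$.

Unless stated otherwise, $C$ depends only on $f,\kappa_\pm,V_*$, the wavelet basis and fixed integers such as orders of differentiation. It is independent of $K$, the graph and the chosen pair of monomers. The size of the polymer enters through

$$
\Lambda=K+\min_{\rm allowed}S .
$$

For open chains, rings and stars, $\Lambda\le CK$. For any graph, placing the monomers in a lattice cube gives $\Lambda\le CK^{5/3}$.

We often use the *packing bound*: in an allowed conformation, a ball of radius $s\ge1$ contains at most $Cs^3$ monomers. It gives $\sum_b r_{ab}^{-6}\le C$ and $|U|\le CK$.

Dilate a minimizer of $S$ by two, and move each unpinned monomer by at most $1/2$. The resulting conformations are allowed and have $S\le9\min S$, so $Z\ge e^{-C\Lambda}$. Keeping only the springs of a spanning tree gives $\int e^{-S/2}\le C^K$. Hence $\langle e^{S/2}\rangle\le e^{C\Lambda}$, and Jensen's inequality yields

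$$
\langle e^{S/\Lambda}\rangle\le C. \tag{1}
$$

### B. Correlation functions

Fix $i\ne j$ and put $r=r_{ij}$. Its probability density is $p(r)=4\pi r^2g^{(2)}_{ij}(r)$, where $g^{(2)}_{ij}$ is the TPCF.

For $0<\eta\le1/\Lambda$, call a pair with $r_{ab}\le1+\eta$ a *near contact*. Let $\mathcal A_m$ be the event that at least $m+2$ monomers, including $i$, are connected to $i$ by near contacts.

**Lemma 1.** For every measurable $\phi\ge0$,

$$
\big\langle\phi(r)(1+S/\Lambda)^k\big\rangle\le C\Lambda\!\int\!\phi,\qquad
\big\langle\phi(r)\mathbf 1_{\mathcal A_m}\big\rangle\le C\Lambda(\Lambda\eta)^m\!\int\!\phi. \tag{2}
$$

In particular, $p$ exists and $p\le C\Lambda$.

*Proof.* Pin $X_i=0$. Set $\alpha=1/(8\Lambda)$ and $Y=(1+\alpha)X+\xi$. Here $\xi_i=0$, and the other $\xi_a$ are independent and uniform in the ball of radius $\alpha/2$. For allowed $X$,

$$
r_{ab}(X)\le r_{ab}(Y)\le(1+2\alpha)\,r_{ab}(X).
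$$

Thus $Y$ is allowed, $0\le S(Y)-S(X)\le4\alpha S(Y)$, and $|U(Y)-U(X)|\le C\alpha K\le C$. It follows that $w(X)\le Cw(Y)e^{S(Y)/2\Lambda}$. Changing variables from $X$ to $Y$, with $dX\le dY$, gives for any observable $O\ge0$

$$
\langle O\rangle\le C\Big\langle e^{S(Y)/2\Lambda}\;\mathbb E_\xi\big[O(X)\mathbf 1_{\rm allowed}(X)\big]\Big\rangle_Y,\qquad X=\frac{Y-\xi}{1+\alpha}. \tag{3}
$$

Given $Y$, the unpinned $X_a$ are independent and uniform in balls of radius $s\ge\alpha/4$. Any sphere meets such a ball in an area at most $4\pi s^2$. The distance from $X_a$ to any fixed point therefore has density at most $3/s\le C\Lambda$. Applying this to $X_j$, and using $S(X)\le S(Y)$ and Eq. (1), proves the first bound.

On $\mathcal A_m$ we can list $m$ monomers other than $i,j$, all within $m+1$ near-contact steps of $i$, each in near contact with a parent. The parent is $i$, $j$ or an earlier member of the list. In $Y$ these monomers lie within $2(m+1)$ of the origin. By the packing bound, there are at most $C$ choices of list and parents for a given $Y$.

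For each choice, reveal $X_j$ first and then the listed monomers in order. The first contributes $C\Lambda\int\phi$. Each of the others lies at a distance in $[1,1+\eta]$ from its parent with conditional probability at most $C\Lambda\eta$. Equations (3) and (1) give the second bound. ∎

### C. Integration over a cluster

We use Hironaka's theorem in the following form [12,14]. Let finitely many real analytic functions, none identically zero, be given near a point $x_0$ of Euclidean space. There is a proper analytic map $\pi$ from a manifold onto a neighborhood of $x_0$, which is a diffeomorphism outside closed null sets, with this property: each point of $\pi^{-1}(x_0)$ is the center of a chart in which the pulled-back functions and the Jacobian of $\pi$ are all monomials times nonvanishing analytic factors.

Let $D\subset\mathbb R^{3(q-1)}$ be the set of allowed positions of $q\ge2$ spheres with $x_1=0$, and let $F(x)=|x_2|$.

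**Lemma 2.** There is a finite set $\Sigma^{(q)}\subset[1,2q-2]$, depending only on $q$, with the following property. Let $W$ be smooth near $D$ and vanish when some $|x_a|>2q-2$. Let $\phi\in C_c^\infty(\mathbb R)$ be supported at distance at least $\varrho>0$ from $\Sigma^{(q)}$. Then, for every $k$,

$$
\Big|\int_D\phi^{(k)}(F)\,W\Big|\le C\varrho^{-k}\int_D|\phi(F)|\sum_{l\le k}|\nabla^lW| . \tag{4}
$$

*Proof.* Take $x_0$ in the compact set $D_0=\{x\in D:\max_a|x_a|\le2q-2\}$ and put $r_0=F(x_0)$. Apply Hironaka's theorem to $F-r_0$ and all the functions $|x_a-x_b|^2-1$.

In a small cube centered on $\pi^{-1}(x_0)$, the set $\pi^{-1}(D)$ is a union of orthants, up to a null set. Also $F\circ\pi-r_0=A(y)\,y_1^{e_1}y_2^{e_2}\cdots$ with $A\ne0$. This function vanishes at the center, so some $e_s\ge1$. Shrink the cube until $|y_s\partial_sA/A|\le1/2$, and define

$$
T=\frac{y_s\partial_s}{e_s+y_s\partial_sA/A},\qquad\text{so that}\qquad T(F\circ\pi)=F\circ\pi-r_0 .
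$$

The smooth field $T$ is tangent to every coordinate hyperplane. The Jacobian is a monomial times a nonvanishing factor, so $T$ has smooth divergence with respect to the pulled-back volume.

Since $\pi$ is proper, finitely many such cubes cover the preimage of a neighborhood of $x_0$. Finitely many such neighborhoods cover $D_0$. Let $\Sigma^{(q)}$ consist of their values $r_0$. Partitions of unity reduce Eq. (4) to a single cube with a smooth cutoff.

With $\mathcal D=(r-r_0)\,d/dr$ we have the identity

$$
\phi^{(k)}=(\mathcal D+1)(\mathcal D+2)\cdots(\mathcal D+k)\big[(r-r_0)^{-k}\phi\big].
$$

On functions of $F\circ\pi$, the operator $\mathcal D$ acts as $T$. Integrate by parts $k$ times in each orthant. Tangency removes the boundary terms, and the derivatives fall on $W\circ\pi$ and on fixed smooth factors. Using $|r-r_0|\ge\varrho$ on the support of $\phi$ and returning to $x$ gives Eq. (4). ∎

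### D. Cluster decomposition

Choose a smooth function $\sigma$ with values in $[0,1]$, equal to $0$ below $1$ and to $1$ above $1+\eta$, with $|\sigma^{(k)}|\le C\eta^{-k}$. Given $X$, *link* each pair independently with probability $1-\sigma(r_{ab})$. Let $G$ be the linked cluster containing $i$. The joint density of $X$ and $G$ is $Z^{-1}W_G\,\mathbf 1[X_G\text{ allowed}]$, where

$$
W_G=e^{-S-U}\,c_G\prod_{a\in G,\,b\notin G}\sigma(r_{ab})\;\mathbf 1[X_{G^c}\text{ allowed}],
$$

$$
c_G=\sum_{\Gamma}\ \prod_{ab\in\Gamma}\big(1-\sigma(r_{ab})\big)\prod_{ab\notin\Gamma}\sigma(r_{ab}). \tag{5}
$$

The sum runs over connected graphs $\Gamma$ on $G$, and the products in $c_G$ run over pairs in $G$. The hard-core constraint between $G$ and its complement has been absorbed into $\sigma$. Thus $W_G$ is smooth in $X_G$ wherever the distances inside $G$ exceed $1/2$.

**Lemma 3.** Fix $m\ge1$. Let $u$ be the contribution to $p$ from $|G|\le m+1$, and let $\Sigma=\{1\}\cup\bigcup_{q=2}^{m+1}\Sigma^{(q)}$. Put $\varrho(r)=\min\{1,\operatorname{dist}(r,\Sigma)\}$. Then $u$ is smooth off $\Sigma$, and for every $k$,

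$$
0\le p-u\le C\Lambda(\Lambda\eta)^m,\qquad |u^{(k)}(r)|\le C\Lambda\,\big(\eta\varrho(r)\big)^{-k}. \tag{6}
$$

*Proof.* Links are near contacts, so the first bound follows from Lemma 1.

Now differentiate $W_G$ with respect to $X_G$, with $X_G$ allowed and $|G|\le m+1$. By the packing bound, at most $C$ factors $\sigma$ vary near a given conformation, and the derivatives of $U$ are bounded. Moreover $|\nabla_GS|\le C\sqrt S\le C\eta^{-1}(1+S/\Lambda)$, and the higher derivatives of $S$ are bounded. All derivatives of $W_G$ vanish unless $X$ is allowed and $G$ is connected by near contacts. For a given $X$, at most $C$ such sets $G$ contain $i$. Therefore

$$
\sum_{G\ni i,\ |G|\le m+1}\mathbf 1[X_G\text{ allowed}]\sum_{l\le k}|\nabla_G^lW_G|\le C\eta^{-k}(1+S/\Lambda)^k\,w. \tag{7}
$$

Let $\phi$ be a test function supported at distance at least $\varrho$ from $\Sigma$, where $0<\varrho\le1$. Consider the contribution of $G$ to $\int\phi^{(k)}u$.

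If $j\in G$, pin $i$, fix the monomers outside $G$, and apply Lemma 2.

If $j\notin G$, pin $j$ and fix the other monomers outside $G$, together with the relative positions inside $G$. Then $X_i$ translates the cluster rigidly, which leaves $\mathbf 1[X_G\text{ allowed}]$ unchanged. Integrate by parts in $r=|X_i|$. Since $W_G=0$ for $r\le1$, we have $|\partial_r^k(r^2W_G)|\le Cr^2\sum_{l\le k}|\nabla_G^lW_G|$. This gives a bound of the form (4) again.

Integrate over the fixed variables and sum over $G$. Equations (7) and (2) give

$$
\Big|\int\phi^{(k)}u\Big|\le C(\eta\varrho)^{-k}\big\langle|\phi(r)|(1+S/\Lambda)^k\big\rangle\le C\Lambda(\eta\varrho)^{-k}\int|\phi| .
$$

By duality, every distributional derivative of $u$ is locally bounded off $\Sigma$, with the stated bound. ∎

### E. Wavelet algorithm

Take an orthogonal or biorthogonal Riesz wavelet basis of $L^2(\mathbb R)$ with bounded, compactly supported functions. Let the decomposition wavelet have $N\ge1$ vanishing moments. Denote the normalized reconstruction and decomposition functions by $e_\lambda$ and $\tilde e_\lambda$. They comprise scaling functions at scale $1$ and wavelets at scales $h=2^{-l}$, $l\ge0$.

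We work on $[0,R]$, with any $R\ge1$, and keep the indices for which the support of $e_\lambda$ meets this interval. The norm $\|\cdot\|$ is that of $L^2(0,R)$. The coefficients of $p$ are $c_\lambda=\langle\tilde e_\lambda(r)\rangle$.

1. *Compression.* Form $p_L$ from the $L$ coefficients of largest modulus.
2. *Denoising.* Given $n$ sampled distances, let $\hat c_\lambda$ be the sample mean of $\tilde e_\lambda(r)$. Form $\hat p$ from the coefficients at scales $h\ge\varepsilon/\Lambda$ for which $|\hat c_\lambda|>A\sqrt{\Lambda\varepsilon}$. Here $A$ is a constant and $\varepsilon=\ln(\Lambda Rn)/(\gamma n)$.

We assume that the samples come from a stationary reversible Markov chain whose right spectral gap is at least $\gamma\in(0,1]$. Independent samples have $\gamma=1$. Neither procedure needs to know where the singularities lie.

We use the Bernstein inequality of Jiang, Sun and Fan [15, Theorem 2]. If a centered observable has variance $v$ and modulus at most $b$, its sample mean exceeds $x$ in modulus with probability at most

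$$
2\exp\!\big[-\gamma nx^2/(4v+10bx)\big]. \tag{8}
$$

## III. Results

We begin with the regularity of the TPCF.

**Theorem 1.** For every $N\ge1$ there is a finite set $\Sigma_N\subset[1,2N+2]$, depending only on $N$, outside which $p$ is $C^N$. With $\varrho(r)=\min\{1,\operatorname{dist}(r,\Sigma_N)\}$,

$$
|p^{(k)}(r)|\le C\Lambda\Big(\frac{\Lambda}{\varrho(r)}\Big)^k,\qquad 0\le k\le N. \tag{9}
$$

The same holds for $g^{(2)}_{ij}$.

*Proof.* Take $m=N+1$ in Lemma 3, and let $\Sigma_N$ be the resulting set. Let $u_l$ correspond to $\eta=2^{-l}/\Lambda$, and put $z_l=u_{l+1}-u_l$. Then $p=u_0+\sum_{l\ge0}z_l$, and $u_0$ already satisfies Eq. (9).

Fix $r\notin\Sigma_N$, write $\varrho=\varrho(r)$, and let $I$ be the interval of length $\varrho$ centered at $r$. With $M=2N(N+1)$, Eq. (6) gives on $I$

$$
|z_l|\le C\Lambda\,2^{-l(N+1)},\qquad |z_l^{(M)}|\le C\Lambda\,(2^l\Lambda/\varrho)^M .
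$$

For $0<h\le|I|$, Taylor's formula gives the interpolation inequality

$$
\sup_I|z^{(k)}|\le C\big(h^{-k}\sup_I|z|+h^{M-k}\sup_I|z^{(M)}|\big).
$$

Choose $h=(\varrho/\Lambda)2^{-lb}$ with $b=1+1/(2N)$. For $k\le N$, both $bk-N-1$ and $M-b(M-k)$ are at most $-1/2$. Hence

$$
\sup_I|z_l^{(k)}|\le C\Lambda(\Lambda/\varrho)^k\,2^{-l/2}.
$$

The series converges in $C^N(I)$ and gives Eq. (9). Since $p=0$ for $r<1$, division by $4\pi r^2$ preserves the bound. ∎

In particular, the TPCF is $C^N$ beyond $2N+2$ monomer diameters, however dense the globule. Closer in, the singularities do not lower the order of wavelet convergence.

**Theorem 2.** For every $L\ge1$,

$$
\|p-p_L\|\le C\Lambda\sqrt R\,\Big(\frac{\Lambda R}{L}\Big)^N. \tag{10}
$$

The same holds for the expansion of $g^{(2)}_{ij}$.

*Proof.* Let $\varrho_\lambda$ be the minimum of $\varrho$ on the smallest interval supporting $\tilde e_\lambda$. For a wavelet at scale $h$, the vanishing moments and Eq. (9) give

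$$
|c_\lambda|\le C_1\Lambda h^{1/2}\min\{1,(\Lambda h/\varrho_\lambda)^N\}. \tag{11}
$$

There are at most $CR$ scaling coefficients, each bounded by $C_1\Lambda$ if $C_1$ is large enough.

We count the coefficients exceeding $t=C_1\Lambda\tau$. By Eq. (11), such a wavelet must satisfy $h^{1/2}>\tau$ and

$$
\varrho_\lambda<\omega(h):=\Lambda h\,(h^{1/2}/\tau)^{1/N}.
$$

Put $\mu=2/(2N+1)$. Then $\omega=1$ at the scale $h_*=(\tau/\Lambda^N)^\mu$.

The scales $h\ge h_*$ contain at most $CR/h_*$ wavelets in total. At a smaller scale, only wavelets within $\omega(h)$ of $\Sigma_N$ count. Since $\omega(h)\ge h$, their number is at most

$$
C\omega(h)/h=Ch_*^{-1}(h/h_*)^{1/2N},
$$

which sums to $C/h_*$. Scaling coefficients count only if $\tau<1$, and then $h_*\le1$. Thus

$$
\#\{\lambda:|c_\lambda|>t\}\le(B/t)^\mu,\qquad B=C\Lambda^{N+1}R^{N+1/2}. \tag{12}
$$

The $s$-th largest modulus is therefore at most $Bs^{-N-1/2}$. Summing the squares over $s>L$ and using the Riesz property gives Eq. (10). ∎

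For a chain, ring or star, accuracy $\epsilon$ thus needs at most $CKR\,(K\sqrt R/\epsilon)^{1/N}$ coefficients, rounded up. A window of polynomial size covers the molecule, because $r^2\le CKS$ and Eq. (1) give $\langle r^2\rangle\le CK\Lambda$.

We next turn to noisy data.

**Theorem 3.** Suppose that $\varepsilon\le1$ and that $A$ is a sufficiently large constant. With probability at least $1-1/n$,

$$
\|\hat p-p\|\le C\Lambda\sqrt R\,\Big(\frac{\ln(\Lambda Rn)}{\gamma n}\Big)^{N/(2N+1)}, \tag{13}
$$

and $\hat p$ has at most $C\Lambda R\,\varepsilon^{-1/(2N+1)}$ terms.

*Proof.* At most $C\Lambda Rn$ coefficients are tested. Each observable $\tilde e_\lambda(r)$ has variance at most $C\Lambda$, by Lemma 1, and modulus at most $C\sqrt{\Lambda/\varepsilon}$. Put $t=A\sqrt{\Lambda\varepsilon}$. By Eq. (8),

$$
\Pr\big(|\hat c_\lambda-c_\lambda|>t/2\big)\le2(\Lambda Rn)^{-A^2/[C(1+A)]}.
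$$

For large $A$, all these errors are at most $t/2$ with probability at least $1-1/n$.

On that event, retained coefficients have $|c_\lambda|>t/2$ and discarded ones have $|c_\lambda|\le3t/2$. Equation (12) then gives the stated number of terms. It also bounds the squared error from the tested coefficients by

$$
C\sum_\lambda\min(c_\lambda^2,t^2)\le CB^\mu t^{2-\mu}\le C\Lambda^2R\,\varepsilon^{2N/(2N+1)}.
$$

At an untested scale $h<\varepsilon/\Lambda$, Eq. (11) gives $\sum c_\lambda^2\le C\Lambda^2[R(\Lambda h)^{2N}+\Lambda h]$. These scales add at most $C\Lambda^2(R\varepsilon^{2N}+\varepsilon)$, which is absorbed in the preceding bound. ∎

Dividing $\hat p$ by $4\pi r^2$ on $r\ge1$, and setting it to zero below, estimates the TPCF with no larger error. Four vanishing moments, the number quoted in Ref. [1] for its preferred basis, give the orders $L^{-4}$ and $(\ln n/n)^{4/9}$. As $N$ grows, the sampling exponent approaches the parametric value $1/2$.

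Finally, we show that Fourier and polynomial expansions cannot match these orders. The singularity at two diameters used below is familiar from hard-sphere fluids [8]. We prove that it survives in every polymer of the present model.

**Theorem 4.** Fix a polymer and a pair $i\ne j$.

(a) Let $R>1$. In a uniformly bounded orthonormal basis of continuous functions on $[0,R]$, such as the cosine or Fourier basis, the best $L$-term error for $p$ is not $O(L^{-\beta})$ for any $\beta>1/2$.

(b) Let $K\ge3$. Then $p$ is not $C^2$ in any neighborhood of $r=2$. On any bounded interval with $2$ in its interior, the $L^2$ error of polynomial or trigonometric approximation of degree $L$ is not $O(L^{-\beta})$ for any $\beta>5/2$.

Both statements also hold for $g^{(2)}_{ij}$.

*Proof.* Here constants may depend on the polymer.

(a) Confine the monomers other than $i,j$ to fixed, well separated balls far from $i$. This shows that $p\ge c>0$ just above $r=1$, whereas $p=0$ below it. An error $O(L^{-\beta})$ would make the $s$-th largest coefficient $O(s^{-\beta-1/2})$. For $\beta>1/2$ the series would converge uniformly, and $p$ would be continuous.

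(b) Choose $\Phi\in C_c^\infty(-1,1)$ with $\Phi^{(10)}(0)\ne0$, and put $\psi_h(r)=\Phi^{(13)}((r-2)/h)$. If $p$ were $C^2$ near $2$, Taylor's formula would give $\int\psi_hp=o(h^3)$ as $h\to0$.

We evaluate this integral by Eq. (5) with $\eta=h^{3/4}$. For small $h$, the monomers $i,j$ are not directly linked. The term belonging to a graph $\Gamma$ is discontinuous in $X_G$ only through the hard-core constraints on its linked distances.

Suppose that a smooth vector field on $X_G$, with derivatives bounded independently of $h$, changes $r$ at unit speed and preserves the constrained distances. Thirteen integrations by parts then bound the term by $O((h/\eta)^{13})=O(h^{13/4})$, which is negligible. The cases are as follows.

*Case $|G|\ge5$.* Lemma 1 with $m=3$ gives $O(h\eta^3)=O(h^{13/4})$.

*Case $|G|\le4$ and $j\notin G$.* Rigid translation of $G$ supplies the vector field.

*Case $G=\{i,j,a,b\}$.* Suppose first that one monomer is linked to both $i$ and $j$. It lies in a lens of volume $O(\eta^2)$, and the remaining monomer lies in shells of volume $O(\eta)$. The contribution is $O(h\eta^3)$.

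Otherwise $\Gamma$ is a path of three links from $i$ to $j$. At fixed link lengths, $r$ is critical as a function of the link directions only when the links are collinear. This requires $r$ near $1$ or $3$. Near $r=2$, the field $\nabla r/|\nabla r|^2$ in the link directions therefore applies.

*Case $G=\{i,j,a\}$.* On the support of $\psi_hW_G$, all distances inside $G$ exceed $1/2$, so $W_G$ is smooth there. Let $B_i,B_j$ be the unit balls about $X_i,X_j$. The constraint on $X_a$ equals

$$
1-\mathbf 1_{B_i}-\mathbf 1_{B_j}+\mathbf 1_{B_i\cap B_j}.
$$

For the first two terms, move $j$ radially. For the third, move $j$ and $a$ together. These three terms are negligible.

In the last term $c_G=1$, and $X_a$ lies in a lens of volume $\frac{\pi}{12}(4+r)(2-r)_+^2$. As $h\to0$, the lens shrinks to the midpoint of $X_i$ and $X_j$. By dominated convergence, the integral of $W_G$ over the other monomers tends uniformly on the lens to a positive constant. This constant is the Gibbs weight of three touching collinear spheres.

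Summing over $a$, we obtain, with $c>0$,

$$
\int\psi_hp=c\,h^3\int_{-1}^0x^2\Phi^{(13)}(x)\,dx+o(h^3)=2c\,\Phi^{(10)}(0)\,h^3+o(h^3).
$$

Thus $p$ is not $C^2$ near $2$.

For a polynomial or trigonometric polynomial of degree $L$, the Bernstein and Nikolskii inequalities bound the $C^2$ norm on an interior subinterval by $CL^{5/2}$ times the $L^2$ norm. Apply this to differences of approximants of degrees $2^l$ and $2^{l+1}$. An error $O(L^{-\beta})$ with $\beta>5/2$ would make them summable in $C^2$ near $2$, which is impossible.

The same singularities are present in $g^{(2)}_{ij}=p/(4\pi r^2)$, so both arguments apply to it. ∎

## IV. Conclusion

The advantage of wavelets observed in Ref. [1] holds for every polymer in this model and grows as a power of the number of coefficients. Wavelets with $N$ vanishing moments converge at order $L^{-N}$ for every $N$, with constants polynomial in the chain length. Cosines on the full interval cannot exceed order $1/2$. Starting a spectral expansion at contact removes the jump but still limits the order to $5/2$, so three vanishing moments already give a strictly better rate. Thresholding recovers the TPCF from distances alone with a sampling exponent arbitrarily close to $1/2$.

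The results have limits. The sets $\Sigma_N$ and the constants come from resolution of singularities and have not been evaluated, so we make no prediction for the values $L=20$–$30$ used in Ref. [1]. We do not claim that the powers of $\Lambda$ are optimal. Theorem 3 assumes a spectral gap for the sampler. Finally, the theorems concern the TPCF of the finite polymer and do not bound the systematic error of exponents fitted with the des Cloizeaux ansatz.
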